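# Non-deterministic weighted automata evaluated over Markov decision processes and stochastic games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michaliszyn and Otop showed that the expected value and the distribution of a non-deterministic limit-average automaton over a Markov chain can be approximated in exponential time. We extend their theorem to random words generated under control.

Over Markov decision processes, with a maximising or a minimising controller, both approximation problems are EXPTIME-complete. For a fixed automaton, they take time polynomial in the size of the process and the inverse precision. Over turn-based stochastic games, we reduce both problems in exponential time to ordinary stochastic mean-payoff games. This puts them in NEXPTIME ∩ coNEXPTIME, and a recent quasipolynomial algorithm for the latter games makes them EXPTIME-complete too. Neither the automaton nor the game is restricted.

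## 1 Introduction

A limit-average automaton gives an infinite word the least long-run average weight of a run on it. Such automata specify quantitative properties of systems, and the non-deterministic ones are strictly more expressive than the deterministic ones [5].

*Probabilistic semantics.* When the word is random, its value is a random variable, and one asks for its expectation and its distribution. The run is chosen after the whole word is known. Hence these questions do not reduce to questions about the product of the automaton with the source of the word.

*The uncontrolled case.* Michaliszyn and Otop [16] considered words generated by a Markov chain. They proved that the exact questions are uncomputable and that the approximate ones are PSPACE-hard. Their main theorem approximates both quantities in time exponential in the automaton and polynomial in the chain and the inverse precision.

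*Significance of control.* A Markov chain models a finished system. In synthesis, some letters are chosen by a controller and others by an adversary. The algorithm of [16] relies on a random word quickly letting any two runs in a recurrent component merge. A player can prevent this for as long as he likes, and he may need infinite memory (Example 4).

### Our contributions

Let $\mathcal A$ have $n$ states and weights of absolute value at most $W\ge1$. Let $\mathcal G$ generate the word, and let $\epsilon\le1/2$ be the precision. The main result is Theorem 13.

- Over **Markov decision processes** (MDPs), the optimal expected value and the optimal distribution can be approximated in time $(|\mathcal G||\mathcal A|W/\epsilon)^{n^{O(1)}}$. The controller may maximise or minimise. The degree of the polynomial depends on $n$, as it does for the algorithm of [16], which enumerates rounded $n\times n$ matrices.
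- Over **turn-based stochastic games**, the same bound holds for a reduction to one stochastic mean-payoff game. With the algorithm of the preprint [19], both questions are solvable in exponential time. This is our only use of [19].
- Exponential time is **optimal**: both problems are EXPTIME-hard for MDPs, weights $0$ and $1$, and constant precision (Theorem 5).

The main step is Theorem 6. It says that games with min-plus dynamics have almost the same normalised value at all time scales above a doubly exponential one. As in [16], the value of a run is the upper limit of its averages. We do not treat the lower limit or concurrent games.

### Applications

Theorem 13 turns average-case verification into average-case synthesis. It applies to costs that are defined by the best choice in hindsight, such as the cost of repairing a trace. The automaton can also track an adversary who acts on a hidden part of a randomised system.

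### Related work

*Weighted automata under probabilistic semantics.* The closest work is [16], and deterministic automata are treated in [7]. To our knowledge, neither question was known to be approximable for non-deterministic automata when both chance and a controller are present.

*Models without chance.* Colcombet and Daviaud [8] approximately compare distance automata on finite words. Games whose payoff is given by an automaton correspond to mean-payoff games with imperfect information, where the exact problems are undecidable [11, 13]. Akian et al. [1] approximate the values of matrix multiplication games under a positivity condition.

*Partially observable MDPs.* Their long-run average value cannot be approximated [14]. In our model the hidden component, which is the run, does not influence the probabilities.

*Techniques.* We borrow the doubling of variables from the theory of viscosity solutions [10], and the idea of sliding one solution against another from [3]. Our rounding is a variant of approximate counting [18], and our pruning of runs resembles the breakpoint construction [17]. Lemma 12 uses rare random transitions in the spirit of [6]. The lower bound follows the pattern of the qualitative lower bounds in [9].

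## 2 Preliminaries

**Weighted automata.** A *LimAvg-automaton* $\mathcal A$ is a non-deterministic finite automaton with a rational weight on each transition. The value of an infinite run is the upper limit of the average weights of its prefixes. The value $\mathcal L(w)$ of a word is the infimum over its runs, and is $\infty$ if there are none. We write $\mathrm{post}(P,a)$ for the set of $a$-successors of a set of states $P$. All numbers are given in binary.

The function $\mathcal L$ is Borel. Indeed, $\mathcal L(w)<\lambda$ if and only if, for some rationals $\mu<\lambda$ and $B$, some run has weight at most $B+\mu t$ after $t$ letters, for all $t$. For fixed $\mu$ and $B$ this condition is closed, by König's lemma.

### 2.1 Probabilistic semantics

A *game* $\mathcal G$ is a finite directed multigraph with an initial vertex and with letters on its edges. Every vertex has an outgoing edge and belongs to Max, to Min or to chance. The edges leaving a chance vertex carry positive rational probabilities that sum to $1$. The owner of the current vertex picks the next edge. Strategies may use the history and private randomness. Every bounded Borel payoff, maximised in expectation by Max and minimised by Min, has a value [15].

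An *MDP* is a game in which one of the players owns no vertex. If neither owns a vertex, it is a Markov chain. A *subgame* is a non-empty subgraph in which every vertex keeps an outgoing edge and chance vertices keep all of them. An *end component* of an MDP is a strongly connected subgame. Under any strategy, the edges taken infinitely often almost surely form an end component [2].

When the edges carry rational rewards, $\mathrm{MP}$ denotes the upper limit of the average reward.

**Fact 1.** *For non-decreasing $\Theta$, both players have positional strategies that are optimal from every vertex for the payoff $\Theta(\mathrm{MP})$. In MDPs, the value is computable in polynomial time if $\Theta$ is the identity or the indicator of $(\lambda,\infty)$.*

For Max, this is the theorem of [12] on shift-invariant submixing payoffs. For Min, apply that theorem to the lower limit. Against her resulting strategy Max has a positional best response, under which the two limits agree almost surely. For MDPs see [2, 20].

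**Fact 2** ([19]). *In a game with rewards, of bit size $N$, the vertices at which the expected mean payoff has non-negative value can be computed in time $2^{O(\log^2N)}$.*

The preprint uses the lower limit, which gives the same values by the argument above. We also need Hoffman's error bound [21, Theorem 10.5].

**Fact 3.** *For rational linear forms of total bit size $m$, there is $C$ with $1\le C\le2^{m^{O(1)}}$ and the following property. If some of the forms are at least $-\nu$ at a real vector $u_0$, where $\nu>0$, then all of those forms are non-negative at some $u$ with $\|u-u_0\|_\infty\le C\nu$.*

### 2.2 Computational questions

We define
$$\mathbb E_{\mathcal G}(\mathcal A)=\sup_{\rm Max}\inf_{\rm Min}\mathbb E[\mathcal L],\qquad \mathbb D_{\mathcal G,\mathcal A}(\lambda)=\sup_{\rm Min}\inf_{\rm Max}\mathbb P(\mathcal L\le\lambda).$$

> *The approximate expected value question:* compute $\mathbb E_{\mathcal G}(\mathcal A)$ up to $\epsilon$, or report that it is infinite.
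>
> *The approximate distribution question:* compute a number in $[\mathbb D_{\mathcal G,\mathcal A}(\lambda-\epsilon)-\epsilon,\ \mathbb D_{\mathcal G,\mathcal A}(\lambda+\epsilon)+\epsilon]$.

For Markov chains these are the questions of [16]. Completeness claims refer to their promise versions, called *separation problems* there.

## 3 Basic properties

**Normal form.** Rescale the weights affinely into $[1/4,1/2]$, which divides the precision by $O(W)$. We may assume that $1/\epsilon$ is a large integer and that $\lambda$ is a multiple of $\epsilon$ in $[1/8,3/4]$. Add an initial state $\top$ with a loop of weight $1$ on every letter. This replaces the value $\infty$ by $1$ and does not affect the distribution question. From now on $n$ counts $\top$.

Next, take the product of $\mathcal G$ with the subset construction. Each vertex $s$ then determines the set $R(s)\ni\top$ of reachable states. For a play from $s$, let $\mathcal L$ be the infimum over the runs that start in $R(s)$. This payoff lies in $[0,1]$ and is unchanged when a prefix of the play is removed.

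For the expected value, compute the vertices from which Min can surely avoid $R(s)=\{\top\}$. If the initial vertex is not among them, the answer is $\infty$. Otherwise we restrict the game to them. By König's lemma, $\top$ then has no effect on $\mathcal L$.

**Example 4.** Let $\mathcal A$ consist of two initial states with self-loops. One pays $1$ for each $a$, the other pays $1$ for each $b$, and the remaining weights are $0$. Let Max choose every letter. On every finite word some run has average at most $1/2$, and finite-memory strategies achieve at most $1/2$. Yet Max obtains $\mathcal L=1$ by alternating blocks of $a$'s and $b$'s of rapidly growing length. Thus the cheapest runs on long blocks, which are used in [16], do not determine the value.

## 4 The approximation problems

We begin with the lower bound.

**Theorem 5.** *Both separation problems are EXPTIME-hard over MDPs, whichever player is the controller. This holds for constant precision and for automata with weights $0$ and $1$ that have a run on every word.*

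*Proof.* We reduce from acceptance by a halting alternating machine with a binary tape of polynomial length [4].

The automaton has a state $(i,b)$ for each cell $i$ and bit $b$, and its initial states describe the initial tape. The letter $\mathit{write}(i,b)$ sends $(i,0)$ and $(i,1)$ to $(i,b)$. The letter $\mathit{reset}$ sends each tape state to all initial tape states. Tape states stay in place unless stated otherwise, so the reachable ones describe the current tape.

The MDP stores the control state and the head position $i$. In each step the controller claims the scanned bit by emitting $\mathit{read}(i,b)$. The transition of the machine is then chosen by the controller in existential states and at random in universal ones, and the corresponding *write* is emitted. After acceptance the MDP emits *reset* and starts again. After rejection it emits *reject* forever.

For a maximising controller, give these transitions weight $1$ and add a sink with loops of weight $0$. The letter $\mathit{read}(i,b)$ also leads from $(i,1-b)$ to the sink, and *reject* leads there from all tape states. If the machine accepts, truthful play gives $\mathcal L=1$. Otherwise each simulation contains a lie or a rejection with probability bounded away from $0$, so $\mathcal L=0$ almost surely.

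For a minimising controller, give the tape transitions weight $0$ and add the state $\top$. After each claim, with probability $1/2$, the MDP emits $\mathit{check}(i,b)$ and starts again. This letter leads from $(i,b)$ to all initial tape states. Other tape states have no transition on it, and none has a transition on *reject*. If the machine accepts, truthful play gives $\mathcal L=0$. Otherwise a failed check or a rejection occurs almost surely, and $\mathcal L=1$. ∎

## 5 Approximating a single phase

**Key ideas.** We cut the play into *phases* of geometrically distributed length. Within a phase we follow the vector of the least weights with which the states can be reached. We show that phases of doubly exponential length behave like all longer ones (Theorem 6). We then store the vector in floating point, which needs only exponentially many values (Lemma 8). Section 6 assembles the phases into a finite game.

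### 5.1 Min-plus systems

A *system* is a game without letters in which each vertex $s$ has a set $I_s$ of between $1$ and $n$ coordinates. An edge $e$ from $s$ to $s'$ specifies non-empty sets $N_e(q)\subseteq I_s$ for $q\in I_{s'}$, and weights $c_e(q',q)\in[0,1]$. For a *step* $a\ge0$, put
$$F^a_e(x)_q=\min_{q'\in N_e(q)}\big(x_{q'}+a\,c_e(q',q)\big).$$

A *point* is a pair $(s,x)$ with $x\in\mathbb R^{I_s}$. For a function $f$ on points, $T_af(s,x)$ is the maximum, the minimum or the average of $f(s',F_e^a(x))$ over the edges leaving $s$, according to the owner of $s$. We write $\|\cdot\|$ for the maximum norm, and Lipschitz constants refer to $x$. The maps $F_e^a$ are 1-Lipschitz.

Let $\varphi$ be a 1-Lipschitz function on points with values in $[0,1/\epsilon]$. Let $V_\alpha$ be the bounded solution of
$$(1+\alpha)V_\alpha=\alpha\varphi+T_\alpha V_\alpha .$$
This is the value of the game with step $\alpha$ that stops before each move with probability $\alpha/(1+\alpha)$ and then pays $\varphi$. The expected number of moves is $1/\alpha$. The function $V_\alpha$ is 1-Lipschitz, with values in $[0,1/\epsilon]$.

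Let $m$ bound the bit size of the graph and its probabilities. We call a quantity *moderate* if it is at most $(m/\epsilon)^{n^{O(1)}}$.

**Theorem 6.** *There is $\alpha_0>0$, given explicitly by $m,n,\epsilon$, such that $\log(1/\alpha_0)$ is moderate and $V_\alpha\le V_\beta+\epsilon$ whenever $0<\beta\le\alpha\le\alpha_0$.*

### 5.2 Independence of the time scale

**Proof plan.** If the theorem fails, then near the supremum of $V_\alpha-V_\beta$ the first function grows faster along the game than the second. For equal steps this is absurd. For unequal steps we show that the same situation recurs at points whose coordinates form more clusters. This cannot happen more than $n$ times.

**Blocks.** A *$k$-system* is a system in which every $I_s$ is partitioned into non-empty *blocks* numbered $1,\dots,k$, and $N_e(q)$ lies in the block with the same number as the block of $q$. Every system is a 1-system.

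For $y\in\mathbb R^k$, the vector $x+y$ is obtained by adding $y_i$ throughout block $i$. Put $|x|=\min_y\|x+y\|$. Then
$$F_e^a(x+y)=F_e^a(x)+y,\qquad \|F^a_e(x)\|\le\|x\|+a,\qquad |F_e^a(x)|\le|x|+a. \tag{1}$$

A point is *$(j,\tau)$-clustered* if its coordinates split into at most $j$ classes, each inside one block, on each of which $x$ varies by at most $\tau$. In a $j$-system this means $|x|\le\tau/2$.

**Contacts.** Put $\gamma=\epsilon/(32n)$, $\eta_j=4(n+2-j)\gamma$ and $\tau_j=\Gamma^{n-j}$, where $\Gamma$ is chosen below. Given functions $g,h,r$ and a step $b\in(0,1]$, a point is *$\eta$-strict* if at this point
$$T_1g\ge g+r+\eta\qquad\text{and}\qquad T_bh\le h+b(r-\eta).$$

A *contact of order $j$* consists of a $k$-system (for any $k$), a step $b$ and functions $g,h,r$ such that:

- $g$ and $h$ are $100^j$-Lipschitz, and $D=g-h$ has a finite supremum $M$;
- $|r|\le1/\epsilon$, and $r$ is $(\gamma/\tau_{j-1})$-Lipschitz;
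- every point with $D>M-\tau_{j-1}$ is $\eta_j$-strict and is not $(j-1,\tau_{j-1})$-clustered.

The next lemma enlarges the system by a factor $2^{n^{O(1)}}$ and is applied $n$ times. So all systems that occur have size at most some moderate $m'$, which we fix.

**Lemma 7.** *There is $\Gamma$ with moderate logarithm such that, for $j\le n$, every contact of order $j$ yields a contact of order $j+1$.*

*Proof.* Suppose that we have a contact of order $j$ and that none of the constructions below gives one of order $j+1$. We derive a contradiction. Write
$$\tau=\tau_j,\quad \tau'=\tau_{j-1},\quad \eta=\eta_j,\quad L=2\cdot100^j,\quad \Lambda=100^{2n+3}n/\gamma .$$
Put $\theta=\tau'/\Lambda$ and $\omega=\tau'/\Lambda^3$. We take $\Gamma=\Lambda^4K^{2m'+1}$, where $K\ge2$ is fixed in Step 6 and depends only on $m',n,\epsilon$. Throughout, $D_i=g_i-h_i$.

*Step 1: turning clusters into blocks.* Some $(j,\tau)$-clustered point $(s_0,x_0)$ has $D>M-\tau$, since otherwise the given contact already has order $j+1$. This point is not $(j-1,\tau')$-clustered, so it has exactly $j$ classes. Let $w_i$ be a value of $x_0$ on class $i$. Two classes in the same block satisfy $|w_i-w_{i'}|>\tau'-2\tau\ge\tau'/2$, since otherwise they could be merged.

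We build a $j$-system. Its vertices are the pairs $(s,\kappa)$, where $\kappa:I_s\to\{1,\dots,j\}$ is onto and each $q$ has the same old block number as class $\kappa(q)$. The new blocks are given by $\kappa$.

For an edge $e$ from $s$ to $s'$ and for $q\in I_{s'}$, let $\kappa'(q)$ be the class in $\kappa(N_e(q))$ with the least $w_i$. Delete the coordinates of the other classes from $N_e(q)$. For $\|x\|\le\tau'/10$ and steps at most $1$, the deleted coordinates do not attain the minimum at $x+w$. So the old map at $x+w$ equals the new map at $x$, plus $w$.

Put $g_1((s,\kappa),x)=g(s,x+w)$, and define $h_1$ likewise. If $\kappa'$ is onto, the new edge leads to $(s',\kappa')$. Otherwise it leads, with the identity map, to a fresh sink that has the coordinates and blocks of $(s,\kappa)$ and an identity loop. At this sink we put
$$g_1=g(s',F^1_e(x+w)),\qquad h_1=h(s',F^b_e(x+w)),$$
using the old maps. For $\|x\|\le\tau'/10$, the point $(s',F_e^b(x+w))$ is $(j-1,\tau')$-clustered, so $D_1\le M-\tau'+L$ at the sink.

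Replace $r$ by the value $r(s,w)$ at $(s,\kappa)$, and by $0$ at sinks. From now on $r$ depends only on the vertex, and $s$ denotes a vertex of the new system. The functions $g_1,h_1$ are $L/2$-Lipschitz, and:

- $D_1\le M+L$ everywhere, and $D_1(s,0)\ge M-2L\tau$ for some $s$;
- every point with $\|x\|\le\tau'/10$ and $D_1>M-\tau'/2$ is $(\eta-\gamma)$-strict.

*Step 2: doubling the variables.* Put $h_2=h_1+\gamma\|x\|$ and
$$f(y)=\sup_{s,x}\big(g_1(s,x+y)-h_2(s,x)\big),\qquad y\in\mathbb R^j .$$
The function $f$ is finite and $L/2$-Lipschitz. Let $y^*$ maximise $f(y)-\|y\|_2^2/(2\theta)$, and put $p=y^*/\theta$. Then $\|y^*\|\le L\theta$, $f(y^*)\ge f(0)\ge M-2L\tau$, and
$$f(y^*+y)\le f(y^*)+p\cdot y+n\|y\|^2/(2\theta).$$
Applying this to small multiples of $\pm y$ gives $|p\cdot y|\le L\|y\|/2$.

Put $g_2(s,x)=g_1(s,x+y^*)-f(y^*)$. Then $\sup D_2=0$ and
$$g_2(s,x+y)-h_2(s,x)-p\cdot y\le\min\{n\|y\|^2/(2\theta),\ L\|y\|\}. \tag{2}$$

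Suppose that $D_2(s,x)>-\theta$. Then $D_1(s,x)-\gamma\|x\|>M-L^2\theta$, so $\|x\|\le2L^2\theta/\gamma$. Hence both $x$ and $x+y^*$ have norm at most $\tau'/10$, and $D_1>M-\tau'/2$ at both. By Step 1 and (1),
$$\text{every point with }D_2>-\theta\text{ is }(\eta-2\gamma)\text{-strict for }g_2,h_2. \tag{3}$$

As $g_2,h_2$ do not form a contact of order $j+1$, some point with $D_2>-\tau$ has $|x|\le\tau/2$. Translate both functions by the same vector of $\mathbb R^j$ so that this point has $\|x\|\le\tau/2$. This preserves (2) and (3), and gives $D_2(s^*,0)\ge-2L\tau$ at its vertex $s^*$.

*Step 3: linearising along the blocks.* Put $\rho=\gamma\theta/(4n)$ and $\psi(t)=\gamma t+2L(t-\rho)^+$. Define
$$g_3(s,x)=\max_y\big(g_2(s,x+y)-p\cdot y-\psi(\|x+y\|)\big),$$
$$h_3(s,x)=\min_y\big(h_2(s,x+y)-p\cdot y+\psi(\|x+y\|)\big).$$
The extrema are attained, because the final slope of $\psi$ exceeds $3L/2$. Both functions are $4L$-Lipschitz, and both increase by exactly $p\cdot y$ under translation by $y$.

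Let $y,y'$ be the two optimisers at $(s,x)$, and let $\sigma=\|x+y\|+\|x+y'\|$, so that $\|y-y'\|\le\sigma$. By (2),
$$D_3(s,x)\le\min\{n\sigma^2/(2\theta),L\sigma\}-\gamma\sigma-2L(\sigma-2\rho)^+\le-\gamma\sigma/2 .$$
For the last inequality, use the first term of the minimum if $\sigma\le4\rho$, and the second otherwise.

If $D_3(s,x)>-\omega$, then $\sigma\le2\omega/\gamma\le\rho-1$. Moreover, $D_2\ge-\omega-2L\sigma>-\theta$ at both $x+y$ and $x+y'$. So (3) applies at these two points. Keep $y$ and $y'$ fixed for one move. By (1), the penalty $\psi$ grows by at most $\gamma$ times the step. We obtain
$$D_3\le0,\qquad D_3(s^*,0)\ge-2L\tau,\qquad\text{points with }D_3>-\omega\text{ are }(\eta-3\gamma)\text{-strict}. \tag{4}$$

*Step 4: removing the offsets.* The numbers $u_0(s)=g_3(s,0)$ may differ by much more than the scales we use, and chance averages them. We split off a part that can be rescaled freely.

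Consider the following linear forms in a vector $u$ indexed by vertices: $u(s')-u(s)$ for each edge, and the average of these over the outgoing edges of each chance vertex. There are at most $2m'$ forms. So for some $\nu=\Lambda\tau K^i$ with $0\le i\le2m'$, no form has its value at $u_0$ in $[-K\nu,-\nu)$. By Fact 3, there is $u$ with $\|u-u_0\|\le\mu:=C\nu$ such that every form that is at least $-K\nu$ at $u_0$ is non-negative at $u$.

Put $t_0=\Lambda\mu$ and $t_{\max}=K\nu/\Lambda$. Note that $\omega\ge\Lambda t_{\max}$. Define
$$G=g_3-u,\qquad H=h_3-u+d,$$
where the constant $d$ is chosen so that $\min_sH(s,0)=0$. Then $|G(s,0)|\le\mu$, and (4) gives $|d|\le2\mu$.

Call $s$ *high* if $D_3(s,0)>-\omega/2$. If $s$ is high and $|x|\le t_{\max}$, then $(s,x)$ is $(\eta-3\gamma)$-strict by (4). We claim that at such a point, for all $a\in(0,1]$,
$$T_1(u/a+G)\ge u/a+G+r+\eta-3\gamma. \tag{5}$$
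For $a=1$ this is strictness. In general, translate so that $\|x\|\le t_{\max}$. Consider the average form if $s$ belongs to chance, all edge forms if it belongs to Min, and the form of a maximising edge if it belongs to Max. By strictness, these forms are at least $-8Lt_{\max}-4L-1/\epsilon\ge-K\nu$ at $u_0$. They are therefore non-negative at $u$, and adding $(1/a-1)u$ preserves the inequality.

*Step 5: comparing at an intermediate scale.* For $a\in[b,1]$, put
$$\Delta_a(s,x)=G(s,x)-H(s,ax)/a,\qquad E_a(t)=\max_{s,\ |x|\le t}\Delta_a(s,x).$$
The function $\Delta_a$ is $8L$-Lipschitz and invariant under translations of the blocks. Also $|E_a(0)|\le\mu$. We claim that, for $t_0\le t\le t_{\max}/2$,
$$\text{if }a=b\text{ or }E_a(t)\ge\gamma t/4,\quad\text{then}\quad E_a(2t)\ge E_a(t)+0.9\gamma t. \tag{6}$$

Suppose that the conclusion fails. Put $\chi(z)=\gamma(z-t)^++8L(z-2t)^+$ and
$$g_4(s,x)=u(s)/a+G(s,x)-\chi(|x|),\qquad h_4(s,x)=(h_3(s,ax)+d)/a,$$
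and use the step $b/a$. Both functions are $13L$-Lipschitz, and $D_4=\Delta_a-\chi(|x|)$. Its supremum $M_4$ is finite and at least $E_a(t)\ge-\mu$.

Take a point with $D_4>M_4-\tau$. It has $|x|<2t-1$, because for $|x|\ge2t-1$ we have
$$D_4\le E_a(2t)-\gamma(t-1)<E_a(t)-\tau.$$
It follows that $\Delta_a(s,0)\ge-\mu-\tau-16Lt$. Since $a\le1$ and $H(s,0)\ge0$, we get $H(s,0)\le2\mu+\tau+16Lt$. As $D_3=G-H+d$, the vertex $s$ is high.

Now apply (5) at $x$, and the strictness of $h_3$ at $ax$, using $aF_e^{b/a}(x)=F_e^b(ax)$. By (1), the penalty $\chi$ grows by at most $\gamma$ in one move. Hence the point is $\eta_{j+1}$-strict for $g_4,h_4$.

If $a=b$, both steps equal $1$. Then $T_1g_4\le T_1h_4+M_4$, so every such point has $D_4\le M_4-2\eta_{j+1}$. This is absurd.

If $E_a(t)\ge\gamma t/4$, then every point with $|x|\le\tau/2$ has $D_4\le\mu+4L\tau<M_4-\tau$. So $g_4,h_4$ form a contact of order $j+1$, contrary to our assumption. This proves (6).

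*Step 6: sliding from $a=b$ to $a=1$.* For $\|\xi\|\le1$, write $G_t(s,\xi)=G(s,t\xi)/t$. For $t\ge t_0$ this function is $4L$-Lipschitz and bounded by $5L$ in absolute value. Put
$$\Phi(z,t)=E_{z/t}(t)/t=\max_{s,\ \|\xi\|\le1}\big(G_t(s,\xi)-H(s,z\xi)/z\big).$$
Call $(z,t)$ *good* if $t\ge t_0$, $b\le z/t\le1$ and $\Phi(z,t)\ge\gamma/4$. With $\delta=\gamma/(36L)$ we have the following.

1. The pair $(2bt_0,2t_0)$ is good, by (6) with $a=b$.
2. If $(z,t)$ is good and $t\le t_{\max}/2$, then $\Phi(2z,2t)\ge\gamma/2$, by (6).
3. No pair $(t,t)$ is good, because $E_1(t)\le-d\le2\mu$.
4. If $t_0\le t'\le t\le(1+\delta)t'$, then $|G_t-G_{t'}|\le9L\delta=\gamma/4$.

Put $t_i=2^it_0$. At every vertex take a net of mesh $\gamma/(48L)$ in the unit ball. The total number $N$ of net points is moderate. At one net point, the running maximum of $G_{t_0},G_{t_1},\dots$ rises by more than $\gamma/12$ fewer than $120L/\gamma$ times. Hence there is $i^*$ with $1\le i^*\le I:=\lceil120LN/\gamma\rceil+1$ at which no such rise occurs on the net. Passing from the net to the whole ball,
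$$G_{t_{i^*+1}}\le\max_{0\le i\le i^*}G_{t_i}+\gamma/4. \tag{7}$$
Choose $K$ so that $t_{\max}/t_0=K/(\Lambda^2C)\ge2^{3I/\delta}$ for all $j\le n$. Then $\log K$ and $\log\Gamma$ are moderate.

Start with the good pair of item 1, and double both entries by item 2 until the second entry is $t_{i^*+1}$. By (7), we can replace that entry by some $t_i$ with $i\le i^*$ and keep $\Phi\ge\gamma/4$. This multiplies the ratio $z/t$ by a factor between $2$ and $2^{I+1}$. Repeat this as long as the ratio is at most $2^{-I-1}$. We reach a good pair with $t\le t_I$ and ratio in $(2^{-I-1},1]$.

Now alternate items 2 and 4: double both entries, then divide the second by at most $1+\delta$. The pair stays good. After at most $(I+1)/\delta+1$ rounds we can make the ratio exactly $1$, and $t$ never exceeds $t_{\max}/2$. This contradicts item 3. ∎

*Proof of Theorem 6.* Put $\alpha_0=\gamma/(2\tau_0)$, and suppose that $\sup(V_\alpha-V_\beta)>\epsilon$. Let $b=\beta/\alpha$ and
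$$g(s,x)=\frac{V_\alpha(s,\alpha x)}{\alpha},\qquad h(s,x)=\frac{V_\beta(s,\alpha x)}{\alpha},\qquad r(s,x)=\Big(\frac{V_\alpha+V_\beta}2-\varphi\Big)(s,\alpha x).$$
The defining equations give
$$T_1g-g=r+\alpha D/2,\qquad (T_bh-h)/b=r-\alpha D/2.$$
Where $D>M-\tau_0$, we have $\alpha D/2\ge\epsilon/4\ge\eta_1$. The function $r$ is $2\alpha$-Lipschitz. So this is a contact of order $1$, and Lemma 7 yields one of order $n+1$. That is impossible, since every point is $(n,\tau_n)$-clustered. ∎

### 5.3 Rounding

The *gaps* of a non-negative vector are the differences between consecutive terms in the sorted list of its coordinates, with $0$ prepended. Put $\theta=\epsilon/(24n^2)$ and $\delta=\theta^2$. The *grid* consists of $0$ and the numbers $\delta(1+\delta)^i$ for $i\ge0$. To *round* a vector, replace each gap independently by one of its two neighbouring grid points, without bias, and keep the order of the coordinates. Gaps on the grid stay unchanged.

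Let $x_0=\hat x_0=0$, and let
$$x_{t+1}=F_t(x_t),\qquad \hat x_{t+1}=\mathrm{round}(F_t(\hat x_t)).$$
Here each $F_t$ is a map of the form $F^1_e$, which may depend on the whole past. If $\|\hat x_t\|$ exceeds $X=2/(\alpha\epsilon^2)$, we replace $\hat x_t$ by $0$. If $\log(1/\alpha)$ is moderate, then $\hat x_t$ takes a moderate number of values. We write $[z]$ for $z$ truncated to $[0,1/\epsilon]$.

**Lemma 8.** *If $\ell$ is independent of this process and has mean $1/\alpha$, then*
$$\mathbb E\max_q\big|[\alpha x_\ell(q)]-[\alpha\hat x_\ell(q)]\big|\le\epsilon .$$

*Proof.* Ignore the bound $X$ at first. Define
$$\Psi(x,\hat x)=\inf_f\Big(\max_q|x_q-\hat x_q-f(\hat x_q)|+\frac1\theta\int_0^\infty f'^2\Big),$$
where $f$ ranges over continuous piecewise linear functions with $f(0)=0$. Truncating $f'$ to $[-\theta,\theta]$ raises the first term by at most $\int(|f'|-\theta)^+$, and lowers the second by at least as much. So we may take $f$ to be $\theta$-Lipschitz. In particular, $\|x-\hat x\|\le\Psi+\theta\|\hat x\|$.

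*Applying $F_t$.* The map $z\mapsto z+f(z)$ is increasing, so it commutes with minima. It commutes with adding a weight up to an error $\theta$. Hence $\Psi$ grows by at most $\theta$.

*Rounding.* Suppose that a gap $g$ becomes $g'=g+\zeta$, and that $f$ increases by $d$ across it. The gap contributes at least $d^2/g$ to the integral.

If $g<\delta$, make the new function constant on the new gap. This adds at most $2\delta$ to the first term of $\Psi$.

Otherwise, make it linear with increment $d-\zeta$. This adds nothing to the first term. Since $g'\ge g/2$,
$$\mathbb E\frac{(d-\zeta)^2}{g'}-\frac{d^2}g=(g+d)^2\,\mathbb E\frac{\zeta^2}{g^2g'}\le\frac{8\,\mathbb E\zeta^2}g\le8\delta\,\mathrm{dist}(g),$$
where $\mathrm{dist}$ is the distance to the grid. So rounding raises $\Psi$ in expectation by at most $2n\delta+8\theta S_t$, where $S_t$ is the sum of $\mathrm{dist}(g)$ over the gaps of $F_t(\hat x_t)$.

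*Bounding $S_t$.* For a vector with gaps $g_i$, let $\Pi=\sum_{i<i'}\min(g_i,g_{i'})$. Merging two gaps lowers $\Pi$ by at least the smaller one, and deleting a gap does not raise $\Pi$.

Let $z$ be the image of $\hat x_t$ under $F_t$ with all weights set to $0$. Its coordinates occur in $\hat x_t$, so its gaps are sums of disjoint groups of gaps of $\hat x_t$. The largest gap in each group lies on the grid. Hence the gaps of $z$ have total distance at most $\Pi(\hat x_t)-\Pi(z)$ to the grid. Restoring the weights changes each gap by at most $1$, so
$$S_t\le\Pi(\hat x_t)-\Pi(F_t(\hat x_t))+n^2 .$$
As $\Pi$ is concave in the gaps, rounding does not raise its expectation. Summing over time gives $\mathbb E\sum_{i<t}S_i\le n^2t$.

Finally, $\|\hat x_t\|$ is the sum of the gaps, so $\|\hat x_t\|-t$ is a supermartingale. Therefore
$$\mathbb E\|x_t-\hat x_t\|\le(2\theta+2n\delta+8n^2\theta)t\le\epsilon t/2 .$$
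By the same supermartingale, $X$ is exceeded by time $\ell$ with probability at most $1/(\alpha X)=\epsilon^2/2$. In that case the error is at most $1/\epsilon$. The two contributions add up to at most $\epsilon$. ∎

## 6 Approximating LimAvg-automata over games in exponential time

Let $\mathcal G$ be in normal form. The pairs $(s,P)$ with $\emptyset\ne P\subseteq R(s)$ carry a natural system structure. The coordinates of $(s,P)$ are the states in $P$. An edge from $s$ to $s'$ with letter $a$ leads to $(s',\mathrm{post}(P,a))$, and its map is given by the weights of the $a$-transitions. Let $m$ bound the size of this graph, and fix a power of two $\alpha\le\alpha_0$ with $\log(1/\alpha)$ moderate.

### 6.1 The finite game

The positions of the game $\widehat{\mathcal G}$ are triples $(s,P,\hat x)$. Here $P\subseteq R(s)$ may be empty, and $\hat x$ is a rounded vector indexed by $P$. The initial position is $(s,R(s),0)$ for the initial vertex $s$.

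In each round, chance ends the current phase with probability $\alpha/(1+\alpha)$. If the phase continues, the owner of $s$ picks an edge, $P$ is updated, and $\hat x$ is updated as in Section 5.3. If the phase ends, Min does one of two things:

- she *prunes*, by choosing a non-empty $P'\subseteq P$ and paying $\max_{q\in P'}[\alpha\hat x_q]$; or
- she *restarts*, by choosing any non-empty $P'\subseteq R(s)$ and paying $Z$.

The next phase begins at $(s,P',0)$. Since Min pays for the most expensive state that she keeps, pruning overcomes the difficulty in Example 4.

The payoff $\mathrm{MP}$ is the upper limit of the average payment per phase. Pad every round to three moves. Then a fixed fraction of the moves are payments, almost surely, so this is an ordinary mean payoff after scaling the rewards.

Suppose that a positional strategy of Min is fixed and that Max plays uniformly at random inside an end component. Then each edge of the component has frequency at least $1/Z$, for a number $Z$ of moderate bit length. We use this $Z$. Such play gives $\mathrm{MP}\ge1$ if the component contains a restart.

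The game $\widehat{\mathcal G}$ has moderate size. Each of its plays projects to a play of $\mathcal G$. A strategy in $\widehat{\mathcal G}$ can be used in $\mathcal G$ by simulating the additional random moves privately.

**Lemma 9.** *Under any strategies in $\widehat{\mathcal G}$, almost every play with finitely many restarts has $\mathcal L\le\mathrm{MP}+2\epsilon$.*

*Proof.* Let $\ell_i$ be the number of letters in phase $i$. Let $x^i$ be the exact vector at its end, computed from $0$ at its start. After the last restart, each state $q$ kept at the end of phase $i$ is reached with weight $x^i_q\le\ell_i$ from a state kept at the end of phase $i-1$. By König's lemma, some infinite run consists of such segments from then on.

The weight of this run in phase $i$, multiplied by $\alpha$, exceeds the payment by at most
$$\max_q\big|[\alpha x^i_q]-[\alpha\hat x^i_q]\big|+(\alpha\ell_i-1/\epsilon)^+ .$$
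The first term is bounded, and has conditional mean at most $\epsilon$ by Lemma 8. (Set it to $0$ in phases where $P$ becomes empty.) The second terms are independent and identically distributed, with mean at most $\epsilon\,\mathbb E(\alpha\ell_i)^2/4\le\epsilon$. By the strong laws of large numbers, the average excess is at most $2\epsilon$, and the first $i$ phases contain $(1+o(1))i/\alpha$ letters. The claim follows. ∎

### 6.2 Comparing the values

For a subgame $\mathcal C$ of $\mathcal G$, let $\widehat{\mathcal C}$ be the corresponding part of $\widehat{\mathcal G}$.

**Lemma 10.** *For every subgame $\mathcal C$ and every $\mu\ge0$, at least one of the following holds.*

*(a) From every vertex of $\mathcal C$, Max can ensure $\mathcal L\ge\mu$ almost surely in $\mathcal C$.*

*(b) From some position $(s,P,0)$, Min can ensure $\mathrm{MP}\le\mu+4\epsilon$ almost surely in $\widehat{\mathcal C}$, without restarts.*

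*If Min owns no vertex of $\mathcal C$ and $\mu$ is rational, a valid alternative can be found in time polynomial in the sizes of $\widehat{\mathcal G}$ and $\mu$.*

*Proof.* Let $U$ initially contain all pairs $(s,P)$ with $s$ in $\mathcal C$ and $\emptyset\ne P\subseteq R(s)$. Remove pairs one at a time by two rules.

1. Remove a pair of Max or chance that has an edge leaving $U$, or a pair of Min all of whose edges leave $U$.
2. If rule 1 does not apply, then $U$ is a system. Give it the payoff
$$\varphi(s,P,x)=\min_{P'\subseteq P,\ (s,P')\in U}\ \max_{q\in P'}[x_q].$$
Let $\widehat V(s,P)$ be the value of one phase of $\widehat{\mathcal C}$ from $(s,P,0)$, played inside $U$, with final payoff $\varphi$ at $\alpha\hat x$. Remove a pair with $\widehat V(s,P)>\mu+4\epsilon$.

If Min owns no vertex, computing $\widehat V$ amounts to solving an MDP, which gives the time bound.

Suppose that the process stops with $U\ne\emptyset$. Min plays each phase optimally and prunes to a pair in $U$ attaining $\varphi$. Her payments are bounded and have conditional means at most $\mu+4\epsilon$. This gives (b).

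Suppose now that $U$ becomes empty. An *attempt* is a strategy of Max that stops after an almost surely finite time. It *succeeds for $(P,B)$* if every run from $P$ on the word played has a prefix, of some length $t$, with weight greater than $B+\mu t$. Call $(s,P)$ *lost* if there is $c>0$ such that, for every $B\ge0$, some attempt from $s$ succeeds for $(P,B)$ with probability at least $c$ against every strategy of Min.

Pairs with $P=\emptyset$ are lost. We show by induction on the order of removal that all removed pairs are lost. Weights are non-negative, so after $t$ moves it suffices to continue with an attempt for the bound $B+\mu t$. This settles rule 1.

For rule 2, Lemma 8 and Theorem 6 give, for every $\beta\le\alpha$,
$$V_\beta(s,P,0)\ge V_\alpha(s,P,0)-\epsilon\ge\widehat V(s,P)-2\epsilon>\mu+2\epsilon .$$
Given $B$, choose $\beta\le\alpha$ with $\beta B\le\epsilon$. Max plays optimally for $V_\beta$, simulating the stopping time $\ell$ himself. If Min leaves $U$, the play reaches a lost pair.

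Against a strategy of Min that stays in $U$, the final payoff satisfies $\mathbb E[\varphi-\beta(B+\mu\ell)]\ge\epsilon$. Since $\varphi\le1/\epsilon$, we have $\varphi>\beta(B+\mu\ell)$ with probability at least $\epsilon^2$. In that event, let $s'$ be the current vertex and $P'$ the set of states reachable from $P$ with weight at most $B+\mu\ell$. Then $(s',P')\notin U$, so this pair is lost. Runs that end outside $P'$ have already exceeded the bound.

Thus, against any strategy of Min, Max obtains with probability at least $\epsilon^2$ an empty or previously removed pair from which to continue. This completes the induction.

To obtain (a), Max makes attempts one after another, separated by single moves. An attempt that begins at time $t$ in vertex $s$ is made for $(R(s),\mu t)$. Almost surely infinitely many attempts succeed. Then every run has average weight above $\mu$ infinitely often. ∎

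**Lemma 11.** *Let $\Theta:\mathbb R\to[0,\infty)$ be non-decreasing and zero on negative numbers. Then*
$$\mathrm{val}_{\widehat{\mathcal G}}\,\Theta(\mathrm{MP}-5\epsilon)\ \le\ \mathrm{val}_{\mathcal G}\,\Theta(\mathcal L)\ \le\ \mathrm{val}_{\widehat{\mathcal G}}\,\Theta(\mathrm{MP}+2\epsilon).$$

*Proof.* For the upper bound, fix an optimal positional strategy of Min for $\Theta(\mathrm{MP}+2\epsilon)$, and use it in $\mathcal G$. Any strategy of Max in $\mathcal G$ is also a strategy in the remaining MDP. Modify it so that, on entering a maximal end component that contains a restart, it plays uniformly inside that component forever.

On plays where this happens, the new $\mathrm{MP}$ is at least $1$, and hence at least the old $\mathcal L$. Almost all other plays have finitely many restarts, and Lemma 9 applies to them. This proves the upper bound.

For the lower bound, let $v(s)$ be the value of $\Theta(\mathcal L)$ from $s$. The value of $\Theta(\mathrm{MP}-5\epsilon)$ from $(s,P,\hat x)$ does not depend on $P$ or $\hat x$. Indeed, Min can play the first phase as if it had begun with other data, and then restart, which changes only one payment. Call this value $\hat v(s)$. Both payoffs ignore prefixes. So at each vertex, each of $v$ and $\hat v$ equals the maximum, minimum or average of its values at the successors, according to the owner.

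Suppose that $\hat v-v$ has a positive maximum. Among the vertices attaining it, take those with the largest $v$. At their Max vertices keep the edges that preserve $\hat v$. At their Min vertices keep the edges that preserve $v$.

This gives a subgame $\mathcal C$. Along a kept Max edge $v$ cannot rise, and along a kept Min edge $\hat v$ cannot fall, so by maximality both are preserved. At a chance vertex, averaging shows first that all successors maximise $\hat v-v$, and then that they have the same $v$. On $\mathcal C$ we have $v=c$ and $\hat v=\hat c$ for constants $\hat c>c$.

Let $\mu_0=\sup\{t:\Theta(t)\le c\}$. It is finite because $\hat c>c$. Apply Lemma 10 with $\mu=\mu_0+\epsilon/2$.

In case (a), Max obtains at least $\Theta(\mu)>c$ if Min stays on the edges of $\mathcal C$. Any other edge of Min leads to a vertex with $v>c$, from which he plays almost optimally. So he guarantees more than $c$, a contradiction.

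In case (b), Min obtains $\Theta(\mathrm{MP}-5\epsilon)\le c$ if Max stays on the edges of $\mathcal C$. Any other edge of Max leads to a vertex with $\hat v<\hat c$. So she guarantees less than $\hat c$, again a contradiction. ∎

### 6.3 Approximation algorithms

The distribution question needs one more reduction.

**Lemma 12.** *Given a game with non-negative rewards and $\lambda\in[2\epsilon,1]$, one can construct, in time polynomial in the input and $1/\epsilon$, a reachability game whose value lies in*
$$\big[\mathrm{val}(\mathrm{MP}>\lambda+\epsilon)-\epsilon,\ \ \mathrm{val}(\mathrm{MP}>\lambda-\epsilon)+\epsilon\big].$$

*Proof.* Add a counter $k$ that starts at $0$. After a move with reward $r$, it rises by $1$ with probability $\eta r$ and falls by $1$ with probability $\eta\lambda$. Max wins at $k=N$ and loses at $k=-N$. One of these occurs almost surely.

Fix an optimal positional strategy of Min for $\mathrm{MP}>\lambda-\epsilon$, with value function $v$. Stop the play when $v=1$, which happens with probability at most the initial value of $v$. No end component within $\{v<1\}$ allows a mean payoff above $\lambda-\epsilon$. By linear programming duality [20], there is a vector $h$ of polynomial bit size such that $\mathbb E[r+h(s')-h(s)]\le\lambda-\epsilon$ for every move from this set.

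Put $\xi=\lambda/(\lambda-\epsilon/2)$. A move with reward $r$ multiplies $\xi^k$ in expectation by $1+\eta(\xi-1)(r-\lambda/\xi)$. Hence, for a sufficiently small $\eta$ of polynomial bit size,
$$\xi^k\big(1+\eta(\xi-1)h(s)\big)$$
is a supermartingale whose second factor lies in $[1/2,3/2]$. So $N$ is reached before the play stops with probability at most $3\xi^{-N}$. This is at most $\epsilon$ for a suitable $N=O(\epsilon^{-1}\log\epsilon^{-1})$.

For the other bound, fix an optimal positional strategy of Max for $\mathrm{MP}>\lambda+\epsilon$, and stop at value $0$. Now there is $h$ with $\mathbb E[r+h(s')-h(s)]\ge\lambda+\epsilon$. The same supermartingale, with $\xi=\lambda/(\lambda+\epsilon/2)$, bounds the probability of reaching $-N$ before stopping by $\epsilon$. ∎

**Theorem 13.** *Let $\mathcal A$ be a non-deterministic LimAvg-automaton with $n$ states and weights in $[-W,W]$, where $W\ge1$. Let $\mathcal G$ be a game and $\epsilon\le1/2$. Put $B=(|\mathcal G||\mathcal A|W/\epsilon)^{n^{O(1)}}$.*

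1. *If $\mathcal G$ is an MDP, the approximate expected value and distribution questions are solvable in deterministic time $B$. Their separation problems are EXPTIME-complete.*
2. *For arbitrary $\mathcal G$, both questions reduce in time $B$ to approximating the value of one stochastic mean-payoff game. Their separation problems are in NEXPTIME ∩ coNEXPTIME.*
3. *By Fact 2, both questions are solvable for arbitrary $\mathcal G$ in deterministic time $2^{O(\log^2B)}$, and their separation problems are EXPTIME-complete.*

*The completeness claims hold with the weights and $\epsilon$ in binary.*

*Proof.* Pass to the normal form. Moderate quantities are then bounded by $B$. It suffices to achieve error $O(\epsilon)$.

Lemma 11 with $\Theta(t)=\max(t,0)$ shows that the value of $\mathrm{MP}$ in $\widehat{\mathcal G}$ is within $5\epsilon$ of $\mathbb E_{\mathcal G}(\mathcal A)$. With indicator functions, it gives
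$$1-\mathbb D_{\mathcal G,\mathcal A}(\lambda+2\epsilon)\le\mathrm{val}_{\widehat{\mathcal G}}(\mathrm{MP}>\lambda)\le1-\mathbb D_{\mathcal G,\mathcal A}(\lambda-5\epsilon).$$
Lemma 12 approximates the middle term, in the required sense, by a reachability game. That is a mean-payoff game with absorbing rewards. This gives the reduction in (2).

By Fact 1, the resulting game can be solved by guessing positional strategies for both players and solving two MDPs. This completes (2). Binary search with Fact 2 gives the algorithm in (3).

For (1), suppose first that Max owns no vertex. Then $\widehat{\mathcal G}$ is an MDP, and Fact 1 applies directly.

Suppose that Min owns no vertex. She still prunes in $\widehat{\mathcal G}$, so we use Lemma 10 instead. For each maximal end component $\mathcal C$ of $\mathcal G$, try the multiples of $\epsilon$ in turn. Since (a) holds for $\mu=0$ and fails for $\mu>1$, we find $\mu_{\mathcal C}$ such that (a) holds for $\mu_{\mathcal C}$ and (b) holds for $\mu_{\mathcal C}+\epsilon$.

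By (b) and Lemma 9, there is a vertex from which every strategy in $\mathcal C$ gives $\mathcal L\le\mu_{\mathcal C}+7\epsilon$ almost surely. From that vertex Max can reach any vertex of $\mathcal C$, and $\mathcal L$ ignores prefixes. So the same bound holds from every vertex of $\mathcal C$. It therefore holds, under every strategy in $\mathcal G$, on almost all plays that eventually stay in $\mathcal C$. By (a), Max can secure $\mu_{\mathcal C}$ once he is in $\mathcal C$.

Almost every play eventually stays in some maximal end component. Give reward $\mu_{\mathcal C}$ to the edges of each $\mathcal C$, and reward $0$ to all other edges. For non-decreasing $\Theta$, the optimal expectation of $\Theta(\mathcal L)$ then lies between those of $\Theta(\mathrm{MP})$ and $\Theta(\mathrm{MP}+7\epsilon)$ in this MDP. Fact 1 answers both questions.

The lower bounds are Theorem 5. ∎

The proof of Lemma 11 also gives Min an $\epsilon$-optimal strategy for the expected value with at most $B$ memory states and randomised updates. By Example 4, Max has no such strategy in general.

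## References

1. M. Akian, S. Gaubert, L. Marchesini, I. Morris. Continuity and approximability of competitive spectral radii. arXiv:2505.22468, 2025.
2. C. Baier, J.-P. Katoen. *Principles of Model Checking*. MIT Press, 2008.
3. H. Berestycki, L. Nirenberg. On the method of moving planes and the sliding method. *Bol. Soc. Brasil. Mat.* 22, 1991.
4. A. Chandra, D. Kozen, L. Stockmeyer. Alternation. *J. ACM* 28, 1981.
5. K. Chatterjee, L. Doyen, T. Henzinger. Quantitative languages. *ACM Trans. Comput. Log.* 11, 2010.
6. K. Chatterjee, T. Henzinger. Reduction of stochastic parity to stochastic mean-payoff games. *Inf. Process. Lett.* 106, 2008.
7. K. Chatterjee, T. Henzinger, J. Otop. Quantitative automata under probabilistic semantics. LICS 2016.
8. T. Colcombet, L. Daviaud. Approximate comparison of distance automata. STACS 2013.
9. C. Courcoubetis, M. Yannakakis. The complexity of probabilistic verification. *J. ACM* 42, 1995.
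10. M. Crandall, H. Ishii, P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. *Bull. AMS* 27, 1992.
11. A. Degorre, L. Doyen, R. Gentilini, J.-F. Raskin, S. Toruńczyk. Energy and mean-payoff games with imperfect information. CSL 2010.
12. H. Gimbert, E. Kelmendi. Submixing and shift-invariant stochastic games. arXiv:1401.6575.
13. P. Hunter, A. Pauly, G. Pérez, J.-F. Raskin. Mean-payoff games with partial observation. arXiv:1309.5462.
14. O. Madani, S. Hanks, A. Condon. On the undecidability of probabilistic planning and related stochastic optimization problems. *Artif. Intell.* 147, 2003.
15. D. Martin. The determinacy of Blackwell games. *J. Symb. Log.* 63, 1998.
16. J. Michaliszyn, J. Otop. Non-deterministic weighted automata evaluated over Markov chains. *J. Comput. Syst. Sci.*, doi:10.1016/j.jcss.2019.10.001.
17. S. Miyano, T. Hayashi. Alternating finite automata on ω-words. *Theor. Comput. Sci.* 32, 1984.
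18. R. Morris. Counting large numbers of events in small registers. *Commun. ACM* 21, 1978.
19. OpenAI. Turn-based stochastic mean-payoff games in deterministic quasipolynomial time. Preprint, github.com/openai/math, October 2026.
20. M. Puterman. *Markov Decision Processes*. Wiley, 1994.
21. A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.
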